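\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\g}{\gamma}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Stability and Sharp Duality in Segal-Bargmann Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P_\alpha$ be the Bargmann projection on $\C^n$. Gryc and Kemp showed that its norm on $L^p(\g_{\alpha p/2})$ is $C_p^n$, where $C_p=2p^{-1/p}p'^{-1/p'}$. We strengthen this to an $L^p\to L^q$ inequality with a remainder that measures the distance to an explicit family of Gaussians. The remainder has the optimal exponent and the optimal dependence on $q$, and its constant is independent of dimension. We also find all maximizers, including those for $q=p$. Finally, we show that the best upper constant in the duality of the $L^p$ and $L^{p'}$ Segal-Bargmann spaces is asymptotic to $C_p^n\,\Gamma(1+p/2)^{-1/p}\Gamma(1+p'/2)^{-1/p'}$ as $n\to\infty$. The conjectured value $C_p^{n/2}$ fails in every dimension, for every $p\ne2$.
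\end{abstract}

\maketitle

\section{Introduction and Background}

The Segal-Bargmann space is the holomorphic model of the Fock space of quantum mechanics. For $\alpha>0$, put $\g_\alpha(dz)=(\alpha/\pi)^ne^{-\alpha|z|^2}\lambda(dz)$, with $\lambda$ Lebesgue measure on $\C^n$. The space in question is $L^2_{hol}(\g_\alpha)$, and the orthogonal projection onto it is the \emph{Bargmann projection}
\[ P_\alpha f(z)=\int_{\C^n}e^{\alpha\langle z,w\rangle}f(w)\,\g_\alpha(dw),\qquad \langle z,w\rangle=\sum_j z_j\overline{w_j}. \]
For the $L^p$ theory the measure has to be dilated with the exponent, and so we write
\[ \|f\|_p=\|f\|_{L^p(\g_{\alpha p/2})},\qquad \|f\|_\infty=\sup_z|f(z)|e^{-\alpha|z|^2/2}. \]
Janson, Peetre, and Rochberg \cite{JPR} proved that $\|P_\alpha f\|_p\le2^n\|f\|_p$. Using Lieb's theorem on Gaussian kernels \cite{Lieb}, Gryc and Kemp \cite[Theorem 1.1]{GK1} found the sharp form of this inequality:
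\begin{equation}\label{GK}
\|P_\alpha f\|_p\le C_p^n\|f\|_p,\qquad C_p=\frac{2}{p^{1/p}p'^{1/p'}},\qquad \frac1p+\frac1{p'}=1.
\end{equation}
Their method gives the value of the norm, but does not describe the functions that attain or nearly attain it. Define
\[ \M_p=\left\{c\,e^{\alpha\langle z,a\rangle+\alpha(1-p'/2)|z-a|^2}:c\in\C,\ a\in\C^n\right\},\qquad d(f)=\inf_{\psi\in\M_p}\|f-\psi\|_p. \]
Our main theorem contains \eqref{GK} as the case $q=p$.

\begin{theorem}\label{main}
For each $1<p<\infty$ there is a constant $c_p>0$, depending only on $p$, such that for all $n\ge1$, $\alpha>0$, $p\le q\le\infty$, and $f$ with $\|f\|_p=1$,
\begin{equation}\label{eq main}
\|P_\alpha f\|_q\le C_p^n\left(1-c_p\Big(\frac1p-\frac1q\Big)\,d(f)^{\max(2,p)}\right).
\end{equation}
Unless $p=q=2$, we have $\|P_\alpha f\|_q=C_p^n$ if and only if $f\in\M_p$.
\end{theorem}

The exponent $\max(2,p)$ cannot be lowered, and the factor $\frac1p-\frac1q$ has the correct order. In particular, no remainder in terms of $d(f)$ is possible when $q=p$. Proposition \ref{prop flow} supplies a different remainder in that case.

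\begin{remark}
The bound $\|P_\alpha f\|_q\le C_p^n\|f\|_p$ by itself follows from \eqref{GK} and Carlen's inequality $\|h\|_q\le\|h\|_p$ for entire $h$ \cite{Carlen}. For $p=2$, stability of Carlen's inequality is due to Frank, Nicola, and Tilli \cite{FNT}, building on \cite{GGRT}; see also \cite{GO}. Their constant is allowed to depend on $n$. Proposition \ref{prop Carlen} below gives stability for every $p\ge1$ with an absolute constant.
\end{remark}

Our second theorem concerns duality under the pairing $(f,g)_\alpha=\int f\overline g\,d\g_\alpha$. By \cite[Theorem 1.2]{GK1}, entire functions $h$ satisfy
\[ \|h\|_{p'}\le\|(\,\cdot\,,h)_\alpha\|_{(L^p_{hol}(\g_{\alpha p/2}))^*}\le B_n(p)\|h\|_{p'}, \]
where the best constant $B_n(p)$ is at most $C_p^n$. In the sequel \cite{GK2}, Gryc and Kemp showed that the first inequality is sharp and that $C_p^{n/2}\le B_n(p)\le C_p^n$. They conjectured that $B_n(p)=C_p^{n/2}$. We close the exponential gap between these bounds.

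\begin{theorem}\label{dual}
Let $1<p<\infty$, and set
\[ \kappa_p=\Gamma(1+p/2)^{-1/p}\,\Gamma(1+p'/2)^{-1/p'}. \]
The sequence $B_n(p)/C_p^n$ is non-increasing, and there is $A_p<\infty$ such that, for all $n$,
\begin{equation}\label{eq dual}
\kappa_p\,C_p^n\le B_n(p)\le\kappa_p\,C_p^n\left(1+A_p\frac{\log^2(n+1)}{n}\right).
\end{equation}
Moreover, $B_n(p)>C_p^{n/2}$ for every $n\ge1$ and $p\ne2$.
\end{theorem}

\begin{remark}
We do not determine $B_n(p)$ for fixed $n$. The constant $c_p$ is not computed either, since one step of the proof uses normal families in one variable.
\end{remark}

The two theorems share a mechanism, which comes from the work of Klartag \cite{Klartag}: a Gaussian integral inequality for a holomorphic function can be tested on complex lines centered on one of its level sets. This turns one-variable estimates into estimates that are independent of dimension. The other deep ingredient in Theorem \ref{main} is the stability of the logarithmic Sobolev inequality \cite{DEFFL}.

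We fix notation in Section \ref{sec notation} and prove the reduction to lines in Section \ref{sec lines}. Section \ref{sec Holder} applies it to obtain a sharp H\"older inequality with constant $\kappa_p$. Sections \ref{sec lower} and \ref{sec upper} then prove Theorem \ref{dual}. The proof of Theorem \ref{main}, and of its optimality, occupies Section \ref{sec norm}.

\subsection{The Lebesgue Setting and Translations}\label{sec notation}

A dilation shows that neither theorem depends on $\alpha$. We therefore take $\alpha=1$, and write $P$ and $\g$ for $P_1$ and $\g_1$. The letter $Z$ denotes a random vector with law $\g$. We will use the standard fact that holomorphic polynomials are dense in $L^s_{hol}(\g_{s/2})$ for $1\le s<\infty$.

As in \cite{GK1}, associate to $f$ the function $F(z)=f(z)e^{-|z|^2/2}$, and likewise $G$ to $g$. Then $\|f\|_s=(s/2\pi)^{n/s}\|F\|_{L^s(\lambda)}$, so
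\begin{equation}\label{Kn}
K_n:=\frac{B_n(p)}{C_p^n}=\sup_{f,g\text{ entire}}\frac{|\int F\overline G\,d\lambda|}{\|F\|_{L^p(\lambda)}\|G\|_{L^{p'}(\lambda)}}.
\end{equation}
The projection becomes an integral operator $Q$, whose kernel is
\[ \mathcal Q(z,w)=\pi^{-n}e^{\langle z,w\rangle-|z|^2/2-|w|^2/2},\qquad|\mathcal Q(z,w)|=\pi^{-n}e^{-|z-w|^2/2}. \]
For $a\in\C^n$, let $f_a(z)=f(a+z)e^{-\langle z,a\rangle-|a|^2/2}$. Direct substitution gives
\begin{equation}\label{translate}
f_a(0)=F(a),\qquad (f_a\overline{g_a})(z)=(F\overline G)(a+z)\,e^{|z|^2},\qquad QF(a)=\int f_a\,d\g.
\end{equation}
In particular $\|f_a\|_s=\|f\|_s$. If $f$ is entire, subharmonicity of $|f_a|^s$ gives $\|f\|_\infty\le\|f\|_s$. The mean value property gives $QF(a)=F(a)$ for entire $f$, whenever the integral converges absolutely.

\subsection{Reduction to Complex Lines}\label{sec lines}

Klartag \cite{Klartag} uses Eldan's stochastic localization to write $\g$ as a mixture of low-dimensional Gaussians centered on an analytic set. The next lemma is a dual form of that idea. We prove it by a maximum principle, which requires no smoothness of the analytic set.

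\begin{lemma}\label{lem lines}
Let $g$ be entire on $\C^n$, and let $\Psi\colon\C^n\to\R$ be continuous, with $|\Psi(z)|\le Le^{L|z|}$ for some $L$. Let $\zeta$ be a standard complex Gaussian scalar. Suppose that $\E\Psi(a+\zeta v)\le0$ whenever $g(a)=g(0)$ and $v\in\C^n$. Then $\int\Psi\,d\g\le0$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and put $\Psi_\eps(z)=\Psi(z)-\eps e^{(L+1)|z|}$. For a Hermitian matrix $A\ge0$, let $U(a,A)=\E\Psi_\eps(a+A^{1/2}Z)$. This function is continuous, and by Jensen's inequality it tends to $-\infty$ as $|a|\to\infty$, uniformly over $0\le A\le I$. Hence $U(a,A)-\eps\operatorname{tr}A$ attains its maximum over $\{g(a)=g(0),\ 0\le A\le I\}$. Let $(a,A)$ be a maximizer. We claim that $A$ has rank at most one.

If not, let $H$ be spanned by two orthonormal eigenvectors of $A$ with positive eigenvalues. The function $b\mapsto g(a+b)-g(a)$ on $H\cong\C^2$ vanishes at $0$. By the local (Puiseux) parametrization of plane analytic curves, its zero set contains a holomorphic curve
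\[ b(t)=t^kv+O(t^{k+1}),\qquad k\ge1,\quad 0\ne v\in H. \]
Set $\omega(b,\tau)=U(a+b,A-\tau vv^*)$ for $(b,\tau)\in H\times\R$ near $0$. The Gaussian component in $H$ is nondegenerate. Thus $\omega$ is smooth and satisfies the heat equation $\partial_\tau\omega=-\partial_v\overline\partial_v\omega$, where $\partial_v=\sum v_j\partial/\partial b_j$.

On the circle $|t|=\rho$, the functions $b_i(t)$ and $b_i(t)b_j(t)$ have mean $0$, while $b_i(t)\overline{b_j(t)}$ has mean $\rho^{2k}v_i\overline{v_j}+O(\rho^{2k+1})$. By Taylor's formula, the mean of $\omega(b(t),\rho^{2k})$ over this circle is
\[ \omega(0,0)+\rho^{2k}(\partial_v\overline\partial_v\omega+\partial_\tau\omega)(0,0)+O(\rho^{2k+1})=\omega(0,0)+O(\rho^{2k+1}). \]
For small $\rho$, all the pairs $(a+b(t),A-\rho^{2k}vv^*)$ are admissible, and at each of them the trace term gains $\eps\rho^{2k}|v|^2$. This contradicts maximality.

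Thus $A=vv^*$ for some $v\in\C^n$, and $A^{1/2}Z$ has the law of $\zeta v$. Therefore
\[ \int\Psi_\eps\,d\g-\eps n\le U(a,A)\le\E\Psi(a+\zeta v)\le0. \]
Now let $\eps\to0$.
\end{proof}

\subsection{A Sharp H\"older Inequality}\label{sec Holder}

In the following proposition, all three integrals are taken against the same measure $\g$.

\begin{proposition}\label{prop Holder}
Let $1<p<\infty$, and let $f,g$ be holomorphic polynomials on $\C^n$ with $g(0)=0$. Then
\[ \left|\int f\overline g\,d\g\right|\le\kappa_p\|f\|_{L^p(\g)}\|g\|_{L^{p'}(\g)}, \]
with equality for $f=g=z_1$.
\end{proposition}

\begin{proof}
We first couple Gamma variables through a classical series, cf.\ \cite{Gordon}. Let $E_1,E_2,\dots$ be independent standard exponential variables, let $c_0$ be Euler's constant, and for $a>0$ define
\[ \log X_a=-c_0+\sum_{k\ge1}\Big(\frac1k-\frac{E_k}{k+a}\Big). \]
The series converges almost surely, since the means and variances of its terms are summable. Weierstrass's product formula gives $\E X_a^{it}=\Gamma(1+a+it)/\Gamma(1+a)$, so $X_a$ has density $x^ae^{-x}/\Gamma(1+a)$. Concavity of $\theta\mapsto2\theta/(2k\theta+1)$, applied at $1/p$ and $1/p'$, gives
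\[ \frac1{k+p/2}+\frac1{k+p'/2}\le\frac2{k+1}. \]
Hence $X=X_{p/2}$, $Y=X_{p'/2}$, and $W=X_1$ satisfy $W^2\le XY$ almost surely.

Now let $n=1$, $f=\sum a_kz^k$, and $g=\sum_{k\ge1}b_kz^k$. Since $\E W^{k-1}=k!$, with $R=W/\sqrt X\le\sqrt Y$ we have
\[ \int f\overline g\,d\g=\sum_{k\ge1}k!\,a_k\overline{b_k}=\E\int_0^{2\pi}\frac{f(\sqrt Xe^{i\theta})}{\sqrt X}\,\frac{\overline{g(Re^{i\theta})}}{R}\,\frac{d\theta}{2\pi}. \]
Write $M_s(f,\rho)$ for the $L^s$ mean of $f$ on $|z|=\rho$. Because $g(z)/z$ is holomorphic, $M_{p'}(g,\rho)/\rho$ is non-decreasing. Two applications of H\"older's inequality yield
\[ \left|\int f\overline g\,d\g\right|\le\left(\E\frac{M_p(f,\sqrt X)^p}{X^{p/2}}\right)^{1/p}\left(\E\frac{M_{p'}(g,\sqrt Y)^{p'}}{Y^{p'/2}}\right)^{1/p'}. \]
In polar coordinates, the first expectation equals $\int|f|^pd\g/\Gamma(1+p/2)$, and similarly for the second. This proves the case $n=1$.

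For general $n$, put $\Psi=\Re(f\overline g)-\kappa_p(|f|^p/p+|g|^{p'}/p')$. The one-variable case and Young's inequality verify the hypothesis of Lemma \ref{lem lines}, so $\int\Psi\,d\g\le0$. Normalizing $f$ and $g$, and rotating $f$ so that the pairing is non-negative, gives the inequality. The equality claim follows from $\int|z_1|^sd\g=\Gamma(1+s/2)$.
\end{proof}

\subsection{Lower Bounds on the Duality Constant}\label{sec lower}

The test functions of \cite{GK2} are monomials and Gaussians. One does better with functions that are spread evenly over a large ball.

\begin{lemma}\label{lem stationary}
Let $f$ be a random entire function such that $\mu_s=(\E|F(z)|^s)^{1/s}$ is finite, nonzero, and independent of $z$ for each $1\le s<\infty$. Then $K_n\ge\mu_2^2/(\mu_p\mu_{p'})$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator of the ball of radius $R$, let $V$ be the volume of this ball, and put $F_R=Q(\chi F)$. For each $z$, the integral $QF(z)$ converges absolutely almost surely, and so equals $F(z)$. Thus
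\[ F_R(z)-\chi(z)F(z)=\int\mathcal Q(z,w)\big(\chi(w)-\chi(z)\big)F(w)\,\lambda(dw). \]
By Minkowski's inequality and dominated convergence, as $R\to\infty$,
\[ \big(\E\|F_R-\chi F\|_{L^s(\lambda)}^s\big)^{1/s}\le\frac{\mu_s}{\pi^n}\int e^{-|y|^2/2}\|\chi(\cdot+y)-\chi\|_{L^s(\lambda)}\,\lambda(dy)=o(V^{1/s}). \]
Therefore $\E\|F_R\|_{L^s(\lambda)}^s\sim\mu_s^sV$. Since $F_R$ is admissible in \eqref{Kn},
\[ \E\|F_R\|_{L^2(\lambda)}^2\le K_n\big(\E\|F_R\|_{L^p(\lambda)}^p\big)^{1/p}\big(\E\|F_R\|_{L^{p'}(\lambda)}^{p'}\big)^{1/p'}. \]
Divide by $V$ and let $R\to\infty$.
\end{proof}

We apply this to a random series, in the spirit of \cite{RW}, and to the theta function of the square Abrikosov lattice.

\begin{corollary}\label{cor lower}
We have $K_n\ge\kappa_p$. If $p\ne2$, then also $K_n>C_p^{-n/2}$.
\end{corollary}

\begin{proof}
Take $f=\sum_{\mathbf j}\xi_{\mathbf j}z^{\mathbf j}/\sqrt{\mathbf j!}$, with independent standard complex Gaussian coefficients. Each $F(z)$ is a standard complex Gaussian, so $\mu_s^s=\Gamma(1+s/2)$ and $K_n\ge\kappa_p$.

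Tensor products show that $K_n\ge K_1^n$, so for the second claim we may take $n=1$. By symmetry we may assume $p<2$. With $\delta=\frac1p-\frac12\in(0,\frac12)$,
\begin{equation}\label{logCp}
\frac12\log C_p=\frac12\sum_{k\ge1}\frac{(2\delta)^{2k}}{2k(2k-1)}\ge\delta^2+\frac23\delta^4.
\end{equation}
For this example it is convenient to use $\alpha=\pi$. Let
\[ f(z)=2^{1/4}e^{\pi z^2/2}\sum_{k\in\Z}e^{-\pi k^2+2\pi ikz},\qquad\vartheta=\sum_{k\in\Z}e^{-\pi k^2}=1.08643\ldots \]
By Poisson summation, $X=|f|^2e^{-\pi|z|^2}$ is given at $z=x+iy$ by
\[ X=\sqrt2\,\Big|\sum_ke^{-\pi(y+k)^2+2\pi ikx}\Big|^2=\sum_{j,l\in\Z}(-1)^{jl}e^{-\pi(j^2+l^2)/2}e^{2\pi i(jx+ly)}. \]
Also $\sum_ke^{-\pi(y+k)^2}=\sum_le^{-\pi l^2+2\pi ily}\le\vartheta$. So, as a random variable on the unit torus, $X$ satisfies
\[ \E X=1,\qquad\E X^2=\vartheta^2,\qquad X\le\sqrt2\,\vartheta^2. \]
Translate $f$, as in Section \ref{sec notation}, by a uniform random point of the unit square. Lemma \ref{lem stationary} then applies with $\mu_s^s=\E X^{s/2}$, and it remains to show that $\log(\mu_p\mu_{p'})<\frac12\log C_p$.

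Suppose first that $\delta\le\frac14$. Then $p\delta\le p'\delta\le1$ and $p+p'\le\frac{16}3$. The function $\varphi(t)=\frac1pe^{-p\delta t}+\frac1{p'}e^{p'\delta t}-1$ satisfies $\varphi(0)=\varphi'(0)=0$ and $\varphi''(t)\le\frac{16}3\delta^2\cdot2\cosh t$. Hence $\varphi(t)\le\frac{16}3\delta^2(2\cosh t-2)$. Setting $X=e^t$ and multiplying by $X$, we get
\[ \frac{X^{p/2}}p+\frac{X^{p'/2}}{p'}\le X+\frac{16}3\delta^2(X-1)^2. \]
By Young's inequality, $\mu_p\mu_{p'}\le1+\frac{16}3(\vartheta^2-1)\delta^2$. This is less than $1+\delta^2$, because $\vartheta^2-1<0.181$, and \eqref{logCp} completes this case.

Suppose next that $\delta\ge\frac14$, that is, $p'\ge4$. Then $\mu_p\le1$ and $\mu_{p'}^{p'}\le\vartheta^2(\sqrt2\vartheta^2)^{p'/2-2}$, so
\[ \log(\mu_p\mu_{p'})\le2\delta\log\vartheta+(\delta-\tfrac14)\log2\le0.859\,\delta-0.1732. \]
The tangent line at $\delta=\frac38$ gives $\delta^2+\frac23\delta^4\ge0.89\,\delta-0.1802$. This exceeds the previous bound by $0.031\,\delta-0.007>0$.
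\end{proof}

\subsection{Identifying the Asymptotic Constant}\label{sec upper}

To pass from Proposition \ref{prop Holder} to \eqref{Kn}, we average over translates of a Gaussian of small variance.

\begin{proof}[Proof of Theorem \ref{dual}]
The lower bounds are Corollary \ref{cor lower}. Applying \eqref{Kn} in $n$ variables and H\"older's inequality in one more variable gives $K_{n+1}\le K_n$.

For the upper bound, let $f,g$ be holomorphic polynomials, and let $0<\sigma<2/\max(p,p')$. For each $a$, the functions $f_a$ and $g_a$ are of exponential type, so their Taylor series converge in every $L^s(\g_\beta)$ with $s<\infty$. Proposition \ref{prop Holder} therefore applies to $f_a(\sqrt\sigma z)$ and $g_a(\sqrt\sigma z)-G(a)$. With $f_a,g_a$ evaluated at $\sqrt\sigma Z$, it gives
\[ \big|\E f_a\overline{g_a}-F(a)\overline{G(a)}\big|\le\kappa_p\big(\E|f_a|^p\big)^{1/p}\Big(\big(\E|g_a|^{p'}\big)^{1/p'}+|G(a)|\Big). \]
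Since $\E e^{t|Z|^2}=(1-t)^{-n}$ for $t<1$, Equation \eqref{translate} yields
\begin{align*}
\int\E f_a\overline{g_a}\,\lambda(da)&=(1-\sigma)^{-n}\int F\overline G\,d\lambda,\\
\int\E|f_a|^p\,\lambda(da)&=(1-p\sigma/2)^{-n}\int|F|^p\,d\lambda,
\end{align*}
and likewise for $g$ and $p'$. Integrate in $a$, and use the inequalities of H\"older and Minkowski. By density of polynomials,
\[ K_n\le\kappa_p\,\frac{(1-p\sigma/2)^{-n/p}\big((1-p'\sigma/2)^{-n/p'}+1\big)}{(1-\sigma)^{-n}-1}. \]
For large $n$, choose $\sigma=2\log n/n$. Up to factors $1+O(\log^2n/n)$, each power in the numerator equals $n$, and the power in the denominator equals $n^2$. This proves \eqref{eq dual} for large $n$. Since $K_n\le1$, enlarging $A_p$ covers the remaining $n$.
\end{proof}

\section{The Norm of $P_\alpha$ and its Stability}\label{sec norm}

We now turn to Theorem \ref{main}. The case $q=p$ is handled by a heat flow. For $q>p$, we show that $\|Pf\|_q$ can be close to $\|Pf\|_p$ only if $\|Pf\|_\infty$ is too. This reduces the problem to a single evaluation functional, where uniform convexity applies.

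\subsection{A Heat Flow for $P_\alpha$}

Let $1<p<\infty$ and $r=2/\sqrt{pp'}$. Substitute
\begin{equation}\label{subst}
f(w)=e^{(1-p'/2)|w|^2}\phi\big(\sqrt{p'/2}\,w\big),\qquad T\phi(z)=\int e^{r\langle z,w\rangle}\phi(w)\,\g(dw).
\end{equation}
A change of variables gives $Pf(z)=(2/p')^n\,T\phi(\sqrt{p/2}\,z)$. With $N=(p/p')^{n/p}$ we have $(2/p')^n=C_p^nN$, and
\begin{equation}\label{norms}
\|f\|_p=N\|\phi\|_{L^p(\g)},\quad\|Pf\|_p=C_p^nN\|T\phi\|_{L^p(\g)},\quad Pf(0)=C_p^nN\int\phi\,d\g.
\end{equation}
Thus \eqref{GK} says that $T$ is a contraction of $L^p(\g)$. This resembles complex hypercontractivity, and we adapt the flow that Janson \cite{Janson} introduced for that problem; see also \cite{IV}.

For $\phi\in L^p(\g)$ and $0<t\le1$, define an entire function on $\C^n\times\C^n$ by
\[ \Phi_t(\xi,\eta)=(\pi t)^{-n}\int e^{-(\xi-w)\cdot(\eta-\overline w)/t}\phi(w)\,\lambda(dw), \]
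where the dot product is bilinear. Then $\Phi_t(\xi,\overline\xi)=\E\phi(\xi+\sqrt tZ)$ and $\Phi_1(rz,0)=T\phi(z)$. By H\"older's inequality, convergence of $\phi$ in $L^p(\g)$ implies locally uniform convergence of $\Phi_t$. The map $\phi\mapsto\Phi_t$ is injective, since $e^{\xi\cdot\eta/t}\Phi_t$ is a Fourier-Laplace transform of $\phi e^{-|w|^2/t}$.

\begin{proposition}\label{prop flow}
Let $\phi\in L^p(\g)$. Put
\[ D_t=\frac14|\Phi_t|^p\left|(p-2)\frac{\partial_\xi\Phi_t}{\Phi_t}+p\,\overline{\Big(\frac{\partial_\eta\Phi_t}{\Phi_t}\Big)}\right|^2 \]
where $\Phi_t\ne0$, and $D_t=0$ elsewhere. If $Z'$ is an independent copy of $Z$, then
\[ \|T\phi\|_{L^p(\g)}^p+\int_0^1\E D_t\big(\sqrt{1-t}\,Z'+r\sqrt t\,Z,\ \sqrt{1-t}\,\overline{Z'}\big)\,dt\le\|\phi\|_{L^p(\g)}^p. \]
\end{proposition}

\begin{proof}
By density and Fatou's lemma, we may assume that $\phi$ is a polynomial in $w,\overline w$. Then $\Phi_t$ is a polynomial in $(t,\xi,\eta)$, with $\Phi_0(w,\overline w)=\phi(w)$ and $\partial_t\Phi_t=\partial_\xi\cdot\partial_\eta\Phi_t$. Let $\beta(x)=(x+\eps)^{p/2}$, and define
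\[ S(t,u,z)=\beta\big(|\Phi_t(u+rz,\overline u)|^2\big),\qquad J(t)=\E S(t,\sqrt{1-t}\,Z',\sqrt t\,Z). \]
Then $-J'=\E(\frac14\Delta_u-\frac14\Delta_z-\partial_t)S$. Writing $\Phi=\Phi_t$, $a=\partial_\xi\Phi$, and $b=\partial_\eta\Phi$, the chain rule gives
\begin{align*}
(\tfrac14\Delta_u-\partial_t)S&=\beta'\,(|a|^2+|b|^2)+\beta''\,|\overline\Phi a+\Phi\overline b|^2,\\
\tfrac14\Delta_zS&=r^2(\beta'+|\Phi|^2\beta'')|a|^2.
\end{align*}
Let $\mu=|\Phi|^2\beta''/\beta'$, $\nu=\mu/(1+\mu)$, and $\omega=\Phi/\overline\Phi$ (with $\omega=1$ where $\Phi=0$). Completing the square,
\[ -J'=\E\,\beta'(1+\mu)\Big(|\nu a+\omega\overline b|^2+(1-r^2-\nu^2)|a|^2\Big). \]
The number $\mu=(\frac p2-1)|\Phi|^2/(|\Phi|^2+\eps)$ lies between $0$ and $\frac p2-1$. Hence $1+\mu>0$ and $\nu^2\le(1-\frac2p)^2=1-r^2$, so the integrand is non-negative. Where $\Phi\ne0$, it tends to $D_t$ as $\eps\to0$. Meanwhile $J(0)\to\|\phi\|^p_{L^p(\g)}$ and $J(1)\to\|T\phi\|^p_{L^p(\g)}$. Integrate in $t$ and apply Fatou's lemma.
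\end{proof}

\begin{corollary}\label{cor diagonal}
Inequality \eqref{GK} holds for $1<p<\infty$. If $p\ne2$ and it is an equality, then $f\in\M_p$.
\end{corollary}

\begin{proof}
The inequality follows from \eqref{norms} and Proposition \ref{prop flow}. Suppose that equality holds, with $\phi\ne0$. For $0<t<1$, the random point in the proposition has a positive density on $\C^{2n}$. So for some $t$, the function $D_t$ vanishes on the nonempty connected open set $\{\Phi_t\ne0\}$.

Since $p\ne2$, the function $\partial_\xi\Phi_t/\Phi_t$ is both holomorphic and antiholomorphic on this set. It is therefore a constant vector $A$, and $\partial_\eta\Phi_t/\Phi_t=(\frac2p-1)\overline A$. Thus $\Phi_t$ is an exponential, and injectivity gives
\[ \phi(w)=c\exp\big(A\cdot w+(\tfrac2p-1)\overline{A\cdot w}\big). \]
Under \eqref{subst}, this is an element of $\M_p$ with $a=\sqrt{2/p'}\,\overline A$.
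\end{proof}

\subsection{Functions of Nearly Constant Modulus}

The logarithmic Sobolev inequality sees only the modulus of a function. The next lemma shows that if the modulus is nearly constant on average, then it is nearly as large at the origin.

\begin{lemma}\label{lem modulus}
There is an absolute constant $C_0$ with the following property. If $h$ is entire of exponential type on $\C^n$, $s\ge1$, and $v=|h|^{s/2}$, then
\[ \int v\,d\g-v(0)\le C_0\int(v-1)^2\,d\g. \]
\end{lemma}

\begin{proof}
By Lemma \ref{lem lines}, applied to $g=h$ and $\Psi=v-v(0)-C_0(v-1)^2$, it suffices to treat $n=1$. Below, $C$ denotes varying absolute constants, $\mathbb D(a,\rho)$ is the disk with center $a$ and radius $\rho$, and $\mathbb D_\rho=\mathbb D(0,\rho)$.

Put $I=\int_{\mathbb D_4}(v-1)^2d\lambda$. We claim that there is an absolute $\eps_0>0$ such that $I\le\eps_0$ implies $\frac12\le v\le2$ on $\mathbb D_2$. To see this, consider any sequence $(h_k,s_k)$ with $I_k\to0$. Since $\big||h_k|^{1/2}-1\big|\le|v_k-1|$, the $h_k$ are bounded in $L^1(\mathbb D_4)$. They form a normal family, all of whose limits have modulus $1$. So for large $k$, the function $h_k$ has no zeros in $\mathbb D_3$. Holomorphic branches of $h_k^{s_k/2}$ are then bounded in $L^2(\mathbb D_3)$, and their limits again have modulus $1$. Thus $v_k\to1$ uniformly on $\mathbb D_2$, which proves the claim.

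Let $m$ be the mean of $v$ over the annulus $1<|z|<2$. If $I\le\eps_0$, then $\log v$ is harmonic on $\mathbb D_2$. Using $\log x\ge x-1-(x-1)^2$ for $x\ge\frac12$, we obtain
\[ v(0)-1\ge\log v(0)\ge m-1-I. \]
If $I>\eps_0$, then $m\le1+\sqrt I\le CI$. In both cases $m-v(0)\le CI$. Since $v$ is subharmonic, its mean on the unit circle is at most $m$. Let $\nu=\Delta v/2\pi$ be the Riesz measure of $v$. Jensen's formula, after a translation and a dilation, now gives
\begin{equation}\label{local}
\int_{\mathbb D(a,\rho)}\log\frac\rho{|z-a|}\,\nu(dz)\le\frac C{\rho^2}\int_{\mathbb D(a,4\rho)}(v-1)^2\,d\lambda.
\end{equation}

Jensen's formula also gives
\[ \frac1\pi\int_{\mathbb D_1}v\,d\lambda-v(0)=\int_{\mathbb D_1}\mathcal G\,d\nu,\qquad\mathcal G(z)=\int_{|z|}^12t\log\frac t{|z|}\,dt. \]
For $|z|\le\frac18$ we have $\mathcal G(z)\le3\log\frac1{4|z|}$, and we apply \eqref{local} with $a=0$ and $\rho=\frac14$. For $|z|\ge\frac18$ we have $\mathcal G(z)\le16(1-|z|)^2$. Take a Whitney covering of $\mathbb D_1$ by disks $\mathbb D(a_k,\rho_k/2)$, with $\rho_k=(1-|a_k|)/8$, such that the disks $\mathbb D(a_k,4\rho_k)$ have bounded overlap. By \eqref{local},
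\[ \int_{\mathbb D(a_k,\rho_k/2)}(1-|z|)^2\,\nu(dz)\le C\int_{\mathbb D(a_k,4\rho_k)}(v-1)^2\,d\lambda. \]
Summing over $k$, we conclude that $\int_{\mathbb D_1}\mathcal G\,d\nu\le C\int_{\mathbb D_1}(v-1)^2d\lambda$.

This is the desired inequality for the uniform probability measure on $\mathbb D_1$. By dilation it holds, with the same constant, on every $\mathbb D_\rho$. Since $\g$ is a mixture of these uniform measures, the lemma follows.
\end{proof}

\subsection{Carlen's Inequality with a Remainder}

The following is \cite[Corollary 1.2]{DEFFL}, rescaled to the measure $\g$. Here $H^1(\g)$ consists of the functions in $L^2(\g)$ whose distributional gradient is in $L^2(\g)$.

\begin{theorem}[Dolbeault, Esteban, Figalli, Frank, Loss]\label{thm DEFFL}
There is an absolute constant $\beta_0>0$ such that, for all $n$ and all real $u\in H^1(\g)$ with $\int u^2d\g=1$,
\[ \int|\nabla u|^2\,d\g-\int u^2\log u^2\,d\g\ge\beta_0\inf_{b\in\C^n,\ t\in\R}\int\big(u-t\,e^{\Re\langle z,b\rangle-|b|^2/2}\big)^2\,d\g. \]
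\end{theorem}

Carlen \cite{Carlen} connected the monotonicity of $\|f\|_s$ in $s$ with the logarithmic Sobolev inequality. We combine his argument with Theorem \ref{thm DEFFL} and Lemma \ref{lem modulus}.

\begin{proposition}\label{prop Carlen}
There is an absolute constant $c>0$ such that, for all $n$, all $1\le p\le q\le\infty$ with $p<\infty$, and all $f\in L^p_{hol}(\g_{p/2})$,
\[ \|f\|_q-\|f\|_\infty\le e^{-c(1/p-1/q)}\big(\|f\|_p-\|f\|_\infty\big). \]
\end{proposition}

\begin{proof}
The case $q=\infty$ is trivial. By density, the bound $\|\cdot\|_\infty\le\|\cdot\|_p$, and Fatou's lemma, we may assume that $f$ is a nonzero polynomial. For $s\ge1$, put $g(z)=f(\sqrt{2/s}\,z)/\|f\|_s$ and $u=|g|^{s/2}$, so that $\int u^2d\g=1$. Differentiating $\|f\|_s^s=(s/2\pi)^n\int|F|^sd\lambda$ gives
\begin{equation}\label{derivative}
-s^2\frac d{ds}\log\|f\|_s=\int(|z|^2-n)u^2\,d\g-\int u^2\log u^2\,d\g.
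\end{equation}
The function $u_\eps=(|g|^2+\eps)^{s/4}$ satisfies
\[ \tfrac14\Delta(u_\eps^2)-|\nabla u_\eps|^2=\tfrac s2\,\eps\,(|g|^2+\eps)^{s/2-2}|\partial g|^2\ge0. \]
Integration by parts gives $\int|\nabla u_\eps|^2d\g\le\int(|z|^2-n)u_\eps^2\,d\g$. Letting $\eps\to0$, we see that $u\in H^1(\g)$ and that $u$ satisfies the same inequality. So \eqref{derivative} is at least the left side in Theorem \ref{thm DEFFL}.

To estimate the right side of that theorem, fix $b$ and $t$, and put
\[ a=\sqrt{2/s}\,b,\qquad h(z)=f_a(\sqrt{2/s}\,z)/\|f\|_s,\qquad v=|h|^{s/2}. \]
Then $v(z)=u(z+b)e^{-\Re\langle z,b\rangle-|b|^2/2}$. Hence $\int v^2d\g=1$, the mean $m=\int v\,d\g$ lies in $[0,1]$, and
\[ \int\big(u-t\,e^{\Re\langle z,b\rangle-|b|^2/2}\big)^2d\g=\int(v-t)^2\,d\g\ge1-m^2\ge1-m. \]
Since $\int(v-1)^2d\g=2(1-m)$, Lemma \ref{lem modulus} gives $1-v(0)\le(1+2C_0)(1-m)$. With $x=\|f\|_\infty/\|f\|_s\le1$, we have $v(0)\le x^{s/2}\le\sqrt x$, so $1-v(0)\ge(1-x)/2$.

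Thus \eqref{derivative} is at least $c(1-x)$, where $c=\beta_0/(2+4C_0)$. In other words,
\[ \frac d{ds}\big(\|f\|_s-\|f\|_\infty\big)\le-\frac c{s^2}\big(\|f\|_s-\|f\|_\infty\big). \]
Integrating from $p$ to $q$ proves the proposition.
\end{proof}

\subsection{Proving the Stability Estimate}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the linear functionals
\[ \ell_a(f)=C_p^{-n}e^{-|a|^2/2}Pf(a)=C_p^{-n}(Pf_a)(0), \]
where the second equality is \eqref{translate}. By \eqref{norms}, $\ell_0$ has norm $1$, attained when $\phi$ is constant. Since $f\mapsto f_a$ is a surjective isometry, each $\ell_a$ has norm $1$, attained on the elements of $\M_p$ with center $a$. In particular, every unit vector $\psi\in\M_p$ satisfies
\[ C_p^n=\|P\psi\|_\infty\le\|P\psi\|_q\le\|P\psi\|_p\le C_p^n, \]
so $\psi$ is a maximizer for every $q\ge p$.

By uniform convexity (see \cite{BCL}), there is $b_p>0$, depending only on $p$, such that unit vectors in any $L^p$ space satisfy
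\[ \|f+\psi\|_p\le2-b_p\|f-\psi\|_p^{\max(2,p)}. \]
Let $\|f\|_p=1$. Given $a$, choose a unit vector $\psi\in\M_p$ with $|\ell_a(f+\psi)|=|\ell_a(f)|+1$. Then $|\ell_a(f)|\le1-b_p\,d(f)^{\max(2,p)}$. Taking the supremum over $a$,
\[ \|Pf\|_\infty\le C_p^n\big(1-b_p\,d(f)^{\max(2,p)}\big). \]
Put $\theta=1-e^{-c(1/p-1/q)}$. Proposition \ref{prop Carlen} and Corollary \ref{cor diagonal} give
\[ \|Pf\|_q\le(1-\theta)\|Pf\|_p+\theta\|Pf\|_\infty\le C_p^n\big(1-\theta\,b_p\,d(f)^{\max(2,p)}\big). \]
Since $\theta\ge(1-e^{-c})(\frac1p-\frac1q)$, this proves \eqref{eq main} with $c_p=(1-e^{-c})b_p$.

Finally, suppose that $\|Pf\|_q=C_p^n$. If $q=p\ne2$, then $f\in\M_p$ by Corollary \ref{cor diagonal}. If $q>p$, then $d(f)=0$. The set $\M_p$ is closed, because a bounded sequence in it whose centers tend to infinity converges weakly to $0$. So again $f\in\M_p$.
\end{proof}

\begin{remark}
Uniform convexity fails at $p=1$, but Proposition \ref{prop Carlen} still applies. It refines the endpoint of \eqref{GK} to
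\[ \|Pf\|_q\le(1-\theta)2^n\|f\|_1+\theta\|Pf\|_\infty,\qquad\theta=1-e^{-c(1-1/q)}. \]
\end{remark}

\subsection{Optimality of the Remainder}

Fix $n$, and let $\psi^a\in\M_p$ be a unit vector with center $a$, chosen so that $\psi^0>0$. In the Lebesgue setting, the moduli of $\psi^a$ and $P\psi^a$ are translates by $a$ of fixed Gaussians.

Let $f$ be the normalization of $\psi^a+\psi^{-a}$, and let $|a|\to\infty$. Then
\[ \|Pf\|_q\to C_p^n\,2^{1/q-1/p}\ge C_p^n\Big(1-\Big(\frac1p-\frac1q\Big)\log2\Big). \]
An element of $\M_p$ of bounded norm is negligible near at least one of the points $\pm a$, so $\liminf d(f)\ge2^{-1/p}$. Hence the factor $\frac1p-\frac1q$ in \eqref{eq main} is optimal, up to a constant depending on $p$.

For the exponent, let $\eta_k$ be real unit vectors in $L^p(\g_{p/2})$, supported in the unit ball $B$. Assume that $\eta_k\to0$ weakly in $L^p$ and $|\eta_k|^{p-2}\eta_k\to0$ weakly in $L^{p'}$, and put $f_k=\psi^0+\eps\eta_k$. A bounded subset of $\M_p$, restricted to $B$, is relatively compact in $L^p$. Testing against $|\eta_k|^{p-2}\eta_k$ therefore gives $\liminf d(f_k)\ge\eps$. Also $\ell_0(f_k)\to1$, so $\liminf\|Pf_k\|_q\ge C_p^n$.

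If the $\eta_k$ are normalized indicators of shrinking balls, then $\lim\|f_k\|_p=(1+\eps^p)^{1/p}$. If $\eta_k$ is the normalization of $\psi^0\,1_B\operatorname{sgn}\sin(k\Re z_1)$, then $\lim\|f_k\|_p=1+O(\eps^2)$. Applying \eqref{eq main} to $f_k/\|f_k\|_p$ and letting $\eps\to0$, we see that for $q>p$ the exponent must be at least $p$ and at least $2$.

\end{document}
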